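# Integrating the Halpern field in the pure gluon sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Effective locality writes the Yang–Mills generating functional as the integral of a local expression over an auxiliary tensor field. This letter treats that integral exactly, in two regularizations. For $SU(3)$ at strong coupling, the 48 integrations per spacetime cell which determine the gluon propagator are reduced to four, of an elementary function. With a gauge invariant cutoff the continuum limit is found, and the logarithm of the generating functional is then itself local.

## I. Introduction

Effective locality, in the form given by Fried, Gabellini and Grandou [1], is the formula

$$
Z[j]=\mathcal N\!\int\! d[\chi]\;e^{\frac i4\int\chi^2}\,[\det(gf\!\cdot\!\chi)]^{-\frac12}\,
e^{-\frac i2\int (j+\partial\chi)\,(gf\cdot\chi)^{-1}(j+\partial\chi)} , \tag{1}
$$

which goes back to Halpern [2]. No Green's function follows from (1) until $\chi$ is integrated, and [1] leaves this step open. It was attempted in [3] at leading order in $1/g$, but with a random matrix measure which is not that of $\chi$ (Sec. II D).

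At that order, the true integral is the reduced $SU(3)$ Yang–Mills integral. It converges [4] and has been estimated by Monte Carlo methods [5]. Analytic evaluations exist for $SU(2)$ [5] and for real symmetric $3\times3$ matrices [6]. For $SU(3)$, the best exact reduction known to me [6] leaves 26 variables.

Two results are proved here.

*For $SU(3)$ on Minkowski spacetime, at leading order in $1/g$, the Halpern field can be traded for a colourless symmetric tensor and an adjoint scalar. The determinant and the inverse matrix then become explicit. The vacuum amplitude, as a function of a gluon mass, is the four-fold integral (14) of an elementary function, and its logarithmic derivative is the gluon propagator.*

*For $SU(N)$ with Wilson's Euclidean cutoff, the gluon field tends to white noise at every coupling. For sources of the size of the cutoff, the normalized $\log Z[j]$ tends, in the weak coupling continuum limit, to the integral of a function of $j(x)$ alone. This function is the pressure of a nonlinear sigma model.*

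## II. Gluonic Green's functions at strong coupling

### A. Presentation

Undoing the two Gaussian integrations behind (1) gives

$$
Z[j]=\mathcal N\!\int\! d[A]\;e^{-\frac i4\int F^2-i\int j\cdot A}. \tag{2}
$$

As in [3], spacetime is cut into cells of volume $\Delta$. We take finitely many, with finite differences as derivatives. To give (1) a meaning at the zeros of the determinant, we add a mass term $\frac12m^2A\cdot A$ and a Feynman damping. Then (1) and (2) are equal finite dimensional integrals.

Let $T^a$ be traceless Hermitian matrices with $\mathrm{tr}\,T^aT^b=\delta^{ab}$, and set

$$
A^a_\mu T^a=(g^2\Delta)^{-1/4}X_\mu,\qquad M=m^2\sqrt\Delta/2g>0 .
$$

The terms with derivatives carry $g^{-1/2}$ or $g^{-1}$. At fixed $M$ and fixed damping they drop out as $g\to\infty$, by dominated convergence. This removes $\partial\chi$ from (1), leaving one 48-dimensional integral per cell.

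That integral reduces to

$$
\mathcal Z(\varepsilon,J)=\pi^{-16}\!\int\! d^{32}X\;e^{-\frac i4S-\varepsilon t-iJ\cdot X},\qquad \mathrm{Re}\,\varepsilon>0, \tag{3}
$$

with four Euclidean indices and

$$
S=\sum_{\mu<\nu}\|[X_\mu,X_\nu]\|^2,\qquad t=\sum_\mu\mathrm{tr}X_\mu^2 .
$$

Indeed, with damping $\eta>0$, the Minkowski exponent of a cell is

$$
-\tfrac i4S(\vec X)-(\eta+iM)\,\mathrm{tr}\vec X^2+\langle X_0,(iL+iM-\eta)X_0\rangle,\qquad
L=\tfrac14\sum_{i=1}^3(\mathrm{ad}X_i)^2\ge0 .
$$

The $X_0$ integral is Gaussian. As $\eta\to0$, it has the same determinant as the $X_4$ integral of (3) at $\varepsilon=\eta+iM$, and the opposite covariance.

To take this limit under the remaining integral, rotate $\vec X\to e^{-i\pi/8}\vec X$, as in [7]. The eigenvalues of $L+M$ keep a positive real part during the rotation, and afterwards the integrand is dominated uniformly in $\eta$. The Minkowski Green's functions are therefore those of (3) at $\varepsilon=iM+0$, with $X_0=iX_4$.

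Write $\mathcal Z(\varepsilon)=\mathcal Z(\varepsilon,0)$. Rotating all four components continues it to $-\pi/4<\arg\varepsilon<3\pi/4$:

$$
\mathcal Z(\varepsilon)=\pi^{-16}\!\int\! d^{32}X\;\exp\!\big(-\tfrac14S-e^{-i\pi/4}\varepsilon\,t\big). \tag{4}
$$

By $O(4)\times SU(3)$ invariance, wherever $\mathcal Z(iM)\ne0$, the leading propagator is

$$
\langle A^a_\mu(x)A^b_\nu(x')\rangle=\frac{\sqrt\Delta}{32\,g}\;\frac{\mathcal Z'(iM)}{\mathcal Z(iM)}\;\delta^{ab}g_{\mu\nu}\,\delta^{(4)}(x-x') . \tag{5}
$$

Here $\delta^{(4)}$ is the Kronecker symbol of the cells divided by $\Delta$. Austing and Wheater [4] proved that, for $SU(3)$ in four dimensions, polynomials of degree less than 4 are integrable against $e^{-S/4}$. Hence $\mathcal Z(0)>0$, and (5) has a finite nonzero limit as $M\to0$.

### B. Peculiarity of $SU(3)$

A traceless $3\times3$ matrix obeys $\mathrm{tr}X^4=\frac12(\mathrm{tr}X^2)^2$, which underlies the familiar identities between the $f$ and $d$ symbols [8]. Put

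$$
K=\sum_\mu X_\mu^2,\qquad K_0=K-\tfrac t3,\qquad G_{\mu\nu}=\mathrm{tr}X_\mu X_\nu,\qquad
T=\sum_{\mu,\nu}\mathrm{tr}\,X_\mu X_\nu X_\mu X_\nu .
$$

Apply the identity to $X=\sum u_\mu X_\mu$ and average over a standard Gaussian vector $u$. This gives $2\,\mathrm{tr}K^2+T=\frac12t^2+\mathrm{tr}\,G^2$. Since $S=\mathrm{tr}K^2-T$,

$$
S=3\,\mathrm{tr}K_0^2+\tfrac12(\mathrm{tr}\,G)^2-\mathrm{tr}\,G^2 . \tag{6}
$$

The commutators have disappeared, so $S$ can be linearized without $\chi$. A linearization through colour bilinears is used in the $1/D$ expansion [9]. The gain in (6) is that only an adjoint colour channel is needed.

Let $h$ be real symmetric $4\times4$, and $\phi$ traceless Hermitian $3\times3$. The map $G\mapsto\frac12(\mathrm{tr}\,G)\mathbb 1-G$ is its own inverse. So the quadratic form inverse to (6) is

$$
q=\tfrac13\mathrm{tr}\,\phi^2+\tfrac12(\mathrm{tr}\,h)^2-\mathrm{tr}\,h^2 . \tag{7}
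$$

Let $\langle\cdot\rangle_\delta$ be the normalized integral over $(h,\phi)$ with weight $\exp[iq-\delta(\frac13\mathrm{tr}\,\phi^2+\mathrm{tr}\,h^2)]$. The Gaussian integral $\langle e^{-i\,\mathrm{tr}\,hG-i\,\mathrm{tr}\,\phi K_0}\rangle_\delta$ has modulus at most one, and tends to $e^{-iS/4}$ as $\delta\to0^+$. Fubini's theorem and dominated convergence now give

$$
\boxed{\;\mathcal Z(\varepsilon,J)=\lim_{\delta\to0^+}\Big\langle\det(\varepsilon+iY)^{-\frac12}\,
e^{-\frac14J\cdot(\varepsilon+iY)^{-1}J}\Big\rangle_\delta\;} \tag{8}
$$

where

$$
Y=h\otimes\mathbb 1+\mathbb 1\otimes B_\phi,\qquad \langle X,B_\phi X\rangle=\mathrm{tr}\,\phi X^2 .
$$

The limit also exists with a polynomial in $(h,\phi)$ inserted. Such an insertion only multiplies the Gaussian integral by a polynomial in $(G,K_0)$, whose coefficients converge. All oscillatory integrals below are limits of this kind.

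Formula (8) has the shape of (1), but $Y$ can be diagonalized by hand. Write the eigenvalues of $\phi$ as $\phi_k=2R\cos\theta_k$, with $\theta_k=\theta+2\pi k/3$.

- On each of the three off-diagonal planes, $B_\phi$ equals $(\phi_l+\phi_m)/2=-R\cos\theta_k$, where $\{k,l,m\}=\{1,2,3\}$.
- On the unit diagonal matrix with entries $\sqrt{2/3}\cos(\vartheta+2\pi k/3)$, its quadratic form equals $R\cos(\theta+2\vartheta)$.

If $\xi_1>\dots>\xi_4$ are the eigenvalues of $h$, the spectrum of $Y$ is thus

$$
\xi_\mu-R\cos\theta_k\ \ (\text{twice each}),\qquad \xi_\mu\pm R . \tag{9}
$$

The eigenvalue measure is proportional to $R^7\sin^23\theta\,dR\,d\theta\,\prod_{\mu<\nu}(\xi_\mu-\xi_\nu)\,d^4\xi$, and

$$
q=2R^2+\tfrac12\Big(\sum\xi_\mu\Big)^2-\sum\xi_\mu^2 .
$$

For real $\xi$, define $y=y(\xi)$ by

$$
\tfrac R2\,(y+y^{-1})=\xi-i\varepsilon,\qquad |y|<1, \tag{10}
$$

and put $y_\mu=y(\xi_\mu)$. The identity $4\prod_k(z-\cos\theta_k)=4z^3-3z-\cos3\theta$ turns (9) into

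$$
\det(\varepsilon+iY)^{-\frac12}=\prod_{\mu=1}^4\frac{16\,y_\mu^4}{R^4(1-y_\mu^2)(1-2y_\mu^3\cos3\theta+y_\mu^6)} . \tag{11}
$$

The $\theta$ integral is the Askey–Wilson integral [10] with vanishing base. For $|z_\mu|<1$,

$$
\frac2\pi\int_0^\pi\frac{\sin^2\psi\;d\psi}{\prod_{\mu=1}^4(1-2z_\mu\cos\psi+z_\mu^2)}
=\frac{1-z_1z_2z_3z_4}{\prod_{\mu<\nu}(1-z_\mu z_\nu)} . \tag{12}
$$

We use it with $\psi=3\theta$ and $z_\mu=y_\mu^3$. Its denominator partly cancels against the Vandermonde factor, because

$$
\xi_\mu-\xi_\nu=\frac{R\,(y_\nu-y_\mu)(1-y_\mu y_\nu)}{2y_\mu y_\nu}.
$$

For the normalization, $\int_0^\infty R^7e^{2iR^2}dR=3/16$. Mehta's integral [11] is $\int_{\mathbb R^4}\prod|\xi_\mu-\xi_\nu|\,e^{-\sum\xi^2/2}d^4\xi=48\pi$. Rescaling its trace and traceless parts separately, the ordered $\xi$ integral with the weight in $e^{iq}$ is

$$
\tfrac{48\pi}{24}\,(-2i)^{-1/2}(2i)^{-9/2}=\tfrac{\pi}{16}.
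$$

With $k(z)=1+z+z^2$, the result is

$$
\begin{aligned}
\mathcal Z(\varepsilon)&=\frac{2^{18}}{3\pi}\int_0^\infty\! dR\int_{\xi_1>\dots>\xi_4}\!\!d^4\xi\;e^{iq}\,\Omega,\\
\Omega&=\frac{1-\prod_\mu y_\mu^3}{R^3}\prod_\mu\frac{y_\mu}{1-y_\mu^2}\prod_{\mu<\nu}\frac{y_\nu-y_\mu}{k(y_\mu y_\nu)} .
\end{aligned} \tag{13}
$$

### C. Peculiarity of four dimensions

The integrand of (13) is a total derivative, as shown in the Appendix. Only the walls where two eigenvalues meet contribute. For every $\varepsilon$ with $\mathrm{Re}\,\varepsilon>0$, one obtains

$$
\boxed{\;\mathcal Z(\varepsilon)=\frac{2^{17}}{3\pi\varepsilon}\int_0^\infty\!\frac{dR}{R^3}\int_{-\infty}^\infty\!d\xi\int_{\xi'>\xi''}\!\!d\xi'd\xi''\;
e^{i\left[2R^2+2\xi(\xi'+\xi'')-\frac12(\xi'-\xi'')^2\right]}\;\mathcal B\;} \tag{14}
$$

where

$$
\mathcal B=\frac{y\,(y''-y')(y-y')(y-y'')\,(1+y'y'')\,\big(1-y^6(y'y'')^3\big)}
{(1-y^6)(1-y'^2)(1-y''^2)\;k(yy')\,k(yy'')\,k(y'y'')} .
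$$

Here $y,y',y''$ correspond to $\xi,\xi',\xi''$ through (10). The integral is the limit $\delta\to0^+$ with the factor $e^{-\delta(2R^2+2\xi^2+\xi'^2+\xi''^2)}$ inserted. Equations (5) and (14) determine the strong coupling propagator.

### D. Comments

(i) In [3], $f\cdot\chi$ is given the measure of all real symmetric $32\times32$ matrices, with eigenvalues constrained to come in opposite pairs. But these matrices fill only a 48-dimensional subspace of a 528-dimensional space. Their spectrum is not symmetric either, since $\mathrm{tr}(f\cdot\chi)^3\propto f^{abc}\,\mathrm{tr}(\chi^a\chi^b\chi^c)$ does not vanish identically. Equation (8) is an exact random matrix representation. The contact form found in [3] survives, and the factor $g_{\mu\nu}$, inserted by hand there, is now derived.

(ii) The constants can be checked at large $\varepsilon$. Wick's theorem in (3) gives $\mathcal Z=\varepsilon^{-16}(1-18i\varepsilon^{-2}+\dots)$. Formula (13) reproduces the leading term. In (8) one has $\langle\mathrm{tr}Y^2\rangle=8i$ and $\langle(\mathrm{tr}Y)^2\rangle=128i$, so the correction is $-\frac14(8i)-\frac18(128i)=-18i$, as required.

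(iii) Every other one-cell Green's function follows from (8) and (9). The angular integrals are Haar integrals of polynomials, which leaves six variables $R,\theta,\xi_\mu$. Each higher term of the expansion in $1/g$, at fixed $M$, is a finite sum of products of such moments.

(iv) The number $2^{-16}\mathcal Z(0)$ is the $SU(3)$ integral estimated in [5]. I have not found a closed form for it, nor for $\mathcal Z'(0)$.

## III. The gauge invariant generating functional

### A. Presentation

The cells of Sec. II break gauge invariance. To keep it, we regularize (2) with Wilson's action on the Euclidean unit torus, for $SU(N)$ with $N\ge3$, in dimension $D\ge2$ and with spacing $a\le1/3$. No gauge is fixed. This theory has an exact local auxiliary field form [12], the lattice counterpart of (1).

The expectation $\langle\cdot\rangle_\beta$ has weight $e^{-\beta\sum_ps_p}$, where $s_p=\frac12\|U_p-1\|^2$. For a link $l=(x,\mu)$, the gluon variable is $\mathsf A_l^b=\mathrm{Im\,tr}\,T^bU_l$. A continuous real source $j$ enters through

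$$
\Phi(U)=\sum_l j^b_\mu(x)\,\mathsf A^b_l .
$$

It is known that $\mathsf A_l$ has zero mean and that distinct links are uncorrelated [13]. Here the limit of the whole functional is found. First, uniformly in $\beta$,

$$
\Big|\big\langle e^{\,i a^{D/2}\Phi}\big\rangle_\beta-\exp\Big(-\frac{a^D}{4N}\sum_x|j(x)|^2\Big)\Big|\le C\,a^{D/2}\,\|j\|_\infty^3 . \tag{15}
$$

Second, when $a\to0$ and $\beta\to\infty$ at arbitrary relative rates,

$$
a^D\log\big\langle e^{\Phi}\big\rangle_\beta\;\longrightarrow\;\int d^Dx\;w\big(j(x)\big), \tag{16}
$$

with $w$ defined in Sec. III C. Constants $C$ depend only on $N$ and $D$.

Both proofs use gauge averaging, as in [14]. One may replace $U_{xx'}$ by $U^\gamma_{xx'}=\gamma_xU_{xx'}\gamma_{x'}^\dagger$ and take the average $\mathbb E$ over independent Haar variables $\gamma_x$, at fixed $U$.

### B. Small sources

We use Tikhomirov's argument [15]. Write $a^{D/2}\Phi(U^\gamma)=\Xi=\sum_l\zeta_l$, so that $|\zeta_l|\le b=Ca^{D/2}\|j\|_\infty$.

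Each $U^\gamma_l$ is Haar distributed. Two distinct links are independent, since one of them has an endpoint which is not on the other. Hence $\mathbb E\zeta_l=0$, and

$$
v=\mathbb E\,\Xi^2=\sum_l\mathbb E\,\zeta_l^2=\frac{a^D}{2N}\sum_x|j(x)|^2 ,
$$

whatever $U$ is.

Let $\Xi_l$ be the sum of the $\zeta$'s over the links which meet $l$, including $l$. Let $\Xi'_l$ be the sum over the links which meet one of those. Then $\Xi-\Xi_l$ is independent of $\zeta_l$, and $\Xi-\Xi_l'$ is independent of $\zeta_l\Xi_l$. With $\varphi(s)=\mathbb Ee^{is\Xi}$ and $0\le s\le1$,

$$
\begin{aligned}
\mathbb E\,\zeta_le^{is\Xi}&=\mathbb E\,\zeta_l\,(e^{is\Xi_l}-1)\,e^{is(\Xi-\Xi_l)}\\
&=is\,\mathbb E[\zeta_l\Xi_l]\;\mathbb Ee^{is(\Xi-\Xi'_l)}+O(b^3)\\
&=is\,\mathbb E[\zeta_l^2]\,\varphi(s)+O(b^3).
\end{aligned}
$$

Summing over $l$ gives $\varphi'=-sv\varphi+O(a^{-D}b^3)$. Thus $|\varphi(1)-e^{-v/2}|\le Ca^{-D}b^3$ for every $U$, which proves (15).

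### C. Large sources

For a constant source $J$ and a cube of $n^D$ sites, set

$$
w_n(J)=n^{-D}\log\mathbb E\exp\sum_{(x,\mu)\subset\text{cube}}J^b_\mu\,\mathrm{Im\,tr}\big(T^b\gamma_x\gamma^\dagger_{x+\hat\mu}\big).
$$

Deleting the links between subcubes shows that $|w_{nn'}-w_n|\le C|J|/n$. So $w_n$ converges to a Lipschitz function $w$, with $|w-w_n|\le C|J|/n$. This is the pressure of the sigma model with fields $\gamma_x$.

Fix $n$ and cover the torus with disjoint such cubes, except for a fraction $O(na)$ of the sites. Delete from $\Phi$ the links which are not inside a cube, and replace $j$ by a constant in each cube.

In each cube, absorb into $\gamma$ the transformation to the axial gauge, as in [16]. Every link is then a product of a bounded number of conjugates of plaquette variables of that cube, or of their inverses. Therefore, for every $U$,

$$
\Big|a^D\log\mathbb E\,e^{\Phi(U^\gamma)}-\int w(j)\Big|\le\frac{C\|j\|_\infty}{n}+o(1)+a^D\lambda\sum_p\|U_p-1\| . \tag{17}
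$$

Here $o(1)\to0$ as $a\to0$, uniformly in $U$, and $\lambda$ depends only on $n$, $N$, $D$ and $\|j\|_\infty$.

It remains to control the last term. Take $\beta\ge1$ and $\alpha=\beta^{-1/2}$. Then

$$
\lambda\|U_p-1\|\le\alpha\beta s_p+\frac{\lambda^2}{2\alpha\beta}.
$$

Let $z(\beta)$ be the partition function, with normalized Haar measures. Hölder's inequality gives

$$
\big\langle e^{\alpha\beta\sum s_p}\big\rangle_\beta=\frac{z((1-\alpha)\beta)}{z(\beta)}\le z(\beta)^{-\alpha}.
$$

Restricting all links to $\|U_l-1\|\le\beta^{-1/2}$ gives $-a^D\log z(\beta)\le C(1+\log\beta)$. Consequently

$$
a^D\log\big\langle e^{\lambda\sum_p\|U_p-1\|}\big\rangle_\beta\le C\,(1+\lambda^2+\log\beta)\,\beta^{-1/2}.
$$

For the opposite sign of $\lambda$, use $\langle e^{-F}\rangle\ge1/\langle e^{F}\rangle$. Now average the exponentiated form of (17), let $a\to0$ and $\beta\to\infty$, and finally let $n\to\infty$. This proves (16).

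### D. Comments

(i) In (1) the exponent is local at fixed $\chi$. In (15) and (16) locality holds with no field left to integrate. The contact behaviour, obtained in [3] for the two-point function at leading order, extends by (15) to the whole law of the smeared field at every coupling.

(ii) Comment (vi) of [1] suspected a link with nonlinear sigma models. Equation (16) is a precise link of this kind.

(iii) Neither limit depends on the Yang–Mills dynamics. They are therefore no evidence for a mass gap, which has to be sought in gauge invariant observables.

## IV. Conclusions

For $SU(3)$ at strong coupling, the Halpern integration has an exact random matrix form, (8), and the propagator follows from the four-fold integral (14). This result concerns the leading order in $1/g$, and its coefficient depends on the cell regularization. Evaluating (14) in closed form at $\varepsilon=0$ remains open.

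When gauge invariance is kept exactly, the continuum limit of the Euclidean generating functional is given by (15) and (16), and it is strictly local.

## Appendix: On the total derivative in (13)

Let $e_1,\dots,e_4$ be the elementary symmetric polynomials of the $y_\mu$. Introduce

$$
e=e_4,\qquad\rho=R^2,\qquad P=Re_1,\qquad Q=Re_3/e,\qquad H=R^2e_2 .
$$

Put $c_\mu=\xi_\mu-i\varepsilon$ and $\sigma=\sum c_\mu=\frac12(P+Q)$. Let $q_c$ be $q$ with $\xi$ replaced by $c$. From (10),

$$
q_c=\tfrac12H(1+e^{-1})-\tfrac18(P-Q)^2,\qquad q=q_c+2i\varepsilon\sigma-4\varepsilon^2 . \tag{A1}
$$

For $\omega=e^{\pm2\pi i/3}$, define $W_\omega=\rho\prod_{\mu<\nu}(1-\omega y_\mu y_\nu)$. Expanding the product,

$$
W_\omega=\rho\,(1+e^3-\omega^2e-\omega e^2)+H(2e-\omega-\omega^2e^2)+PQ(\omega^2e+\omega e^2)-eP^2-e^2Q^2 .
$$

We have $k(z)=(1-\omega z)(1-\bar\omega z)$ and $\partial\xi/\partial y=-R(1-y^2)/2y^2$. The Jacobian from the $y_\mu$ to the $e_i$ is the Vandermonde determinant. Hence

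$$
\Omega\,dR\,d^4\xi=\pm\frac{(1-e^3)\,d\rho\,dP\,dQ\,dH\,de}{32\,W_\omega W_{\bar\omega}} . \tag{A2}
$$

Consider the vector field

$$
V=(P+Q)\,\partial_\rho+(1-e+e^{-1})\,\partial_P+(1+e-e^{-1})\,\partial_Q+(P-Q)(1-e)\,\partial_H .
$$

It is divergence free in these coordinates, and direct differentiation gives

$$
Ve=0,\qquad Vq_c=0,\qquad V\sigma=1,\qquad VW_\omega=(P-Q)(e^3-1)(1+\omega+\omega^2)=0 . \tag{A3}
$$

So $V$ preserves (A2). In the coordinates $(R,\xi)$, this says that $\mathrm{div}(\Omega V)=0$.

Let $\mathcal F=\exp[iq-\delta(2R^2+\sum\xi_\mu^2)]$. Since

$$
2R^2+\sum\xi_\mu^2=4\rho+\tfrac12\sigma^2-q_c+2i\varepsilon\sigma-4\varepsilon^2,
$$

equations (A1) and (A3) give

$$
\mathrm{div}(\mathcal F\,\Omega V)=-\big[2\varepsilon+\delta(9\sigma+2i\varepsilon)\big]\,\mathcal F\,\Omega . \tag{A4}
$$

Integrate (A4) over $R>R_0$ and $\xi_1>\dots>\xi_4$. The poles of $V$ at $y_\mu=y_\nu$ are cancelled by the zeros of $\Omega$. The field $\Omega V$ is therefore smooth up to the walls. It grows at most polynomially, because $\mathrm{Im}\,c_\mu=-\mathrm{Re}\,\varepsilon$ is fixed and nonzero. The flux through $R=R_0$ is $O(R_0^6)$, since $\Omega=O(R^7)$ and $VR=\sigma/R$.

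Consider a wall $\xi_\mu=\xi_{\mu+1}=\xi$, and call the other two eigenvalues $\xi'>\xi''$. Put $s=y'+y''$, $r=y'y''$ and $p(z)=\prod_\nu(z-y_\nu)$. At the double root $y$,

$$
e_1=2y+s,\qquad \frac{e_3}{e}=\frac2y+\frac sr,\qquad e=y^2r,\qquad e_1y^3-2e_2y^2+e_3y=-2sy^3 .
$$

Letting $V$ act on the coefficients of $p$, one finds

$$
\begin{aligned}
R\,(Vp)(y)&=-(1-e+e^{-1})\,y^3-(1+e-e^{-1})\,ey+\Big(e_1-\frac{e_3}e\Big)(1-e)\,y^2-\Big(e_1+\frac{e_3}e\Big)s\,y^3\\
&=-\frac{y(1+r)}{r}\,\big[1-y^2r+y^4r^2+sy(1+y^2r)+s^2y^2\big]\\
&=-\frac{y(1+r)}{r}\,k(yy')\,k(yy'') .
\end{aligned}
$$

Now use $Vy_\nu=-(Vp)(y_\nu)/p'(y_\nu)$. On each of the three walls,

$$
\Omega\;V(\xi_\mu-\xi_{\mu+1})=R^{-3}\,\mathcal B ,
$$

which is $O(R)$ near $R=0$. Together, the walls cover the set $\xi\in\mathbb R$, $\xi'>\xi''$ exactly once. The divergence theorem, followed by $R_0\to0$, gives

$$
\int\big[2\varepsilon+\delta(9\sigma+2i\varepsilon)\big]\,\mathcal F\,\Omega\;dR\,d^4\xi=\int\mathcal F\,\mathcal B\;\frac{dR}{R^3}\,d\xi\,d\xi'd\xi'' .
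$$

The term proportional to $\delta$ vanishes as $\delta\to0$, because (8) has a finite limit with $\mathrm{tr}\,h$ inserted. Comparison with (13) proves (14).
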